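# Correlations at the liquid-gas interface for arbitrary square-gradient potentials: Universal error bounds and extremal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parry and Rascón proposed approximations for the correlation function $G$ and local structure factor $S$ at the centre of a liquid-gas interface, and found them accurate to a few percent in several square-gradient models. Here we construct approximations whose accuracy is proved for every double-well potential, symmetric or not, at all wave-vectors $q$ and all positions $z$. They are explicit integrals over the density profile. Their relative error is below $0.19\%$ for $G(0,0;q)$, $0.39\%$ for $G(z,z;q)$ and $0.5\%$ for $S(z;q)$, and one further step brings all three below $5\times10^{-6}$. We also obtain optimal closed-form bounds on $G(0,0;q)$ for a class containing the five models originally tested, and we find all symmetric potentials for which the earlier approximations are exact. Finally, we show that no formula built from the same quantities as those approximations can describe $G(0,0;q)$ with bounded error for all potentials.

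## I. Introduction

At long wavelengths, correlations along a liquid-gas interface are governed by a Goldstone mode whose strength is set by the surface tension [1–4]. Their behaviour at wavelengths near the bulk correlation length depends on the microscopic model, and has been studied using both density functional theory and simulation [5–8]. Parry and Rascón showed that this behaviour is constrained by resonances in the local structure factor, and were led to simple approximations for $G(0,0;q)$ and $S(0;q)$ [9,10].

In Ref. [10] they tested these against five square-gradient models. Where the approximations were not exact, the maximum errors were $0.58$–$2.0\%$ for $G$ and $2.7$–$6.7\%$ for $S$. They then included liquid-gas asymmetry through exact mixing rules, and again found good agreement with numerical solutions for selected models [11]. This evidence is gathered one potential at a time. To our knowledge, no bound on the size of the error is available for a general potential.

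The purpose of this paper is to give approximations with an error bound that depends on neither the potential nor the wave-vector nor the position. We use Newton's method for the Riccati equation, known as quasilinearization, whose monotone and quadratic convergence is classical [12,13]. We also treat an approximate solution as the exact solution of a nearby equation, as is done in other error analyses of that equation [14]. Estimates of Weyl functions up to universal factors are likewise known in spectral theory [15]. The new ingredients are a starting formula that is always correct to within a factor $9/8$, and estimates that carry the resulting accuracy to $G$ and $S$ with no model-dependent constants.

Section II sets out the theory and four properties of a local decay rate. Section III states and proves the main result. Section IV identifies the extremal models and those for which the earlier approximations are exact, and Section V compares the two approaches. We end with a summary and some remarks.

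## II. Formalism

### Square-Gradient Theory

With $k_BT$ and the gradient coefficient set to unity, the grand potential is [4]

$$\Omega[\rho]=\int d\mathbf r\,\Big(\tfrac12(\nabla\rho)^2+\Delta\phi(\rho)\Big).\tag{1}$$

By a *double-well potential* we mean a continuously differentiable $\Delta\phi$ on $[\rho_g,\rho_l]$, with bounded and piecewise continuous second derivative $\phi''$, such that:

- $\Delta\phi$ and its slope vanish at the bulk densities $\rho_b$ ($b=g,l$), and $\Delta\phi>0$ between them.
- $\phi''=\kappa_b^2+O(|\rho-\rho_b|^\gamma)$ near $\rho_b$, with $\kappa_b,\gamma>0$.
- $\Delta\phi$ is non-decreasing up to some density $\rho_0$ and non-increasing beyond it.

We assume neither symmetry nor analyticity.

The profile obeys $\rho'=\sqrt{2\Delta\phi}$, and we fix the origin by $\rho(0)=\rho_0$. Thus $\rho'(z)$ is non-increasing as one moves away from the origin on either side. We write $\Delta\rho=\rho_l-\rho_g$, $\sigma=\int\rho'^2dz$, and

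$$V(z)=\phi''(\rho(z)),\qquad W(z)=-\frac{\rho''(z)}{\rho'(z)},\qquad \Lambda=\frac{\sigma}{\rho'(0)^2}.\tag{2}$$

Then $V=W^2-W'$, $W(0)=0$, and $W\ge0$ for $z>0$. The operator $H=-\partial_z^2+V$ is non-negative, since it annihilates the positive function $\rho'$. For $q>0$, the Ornstein-Zernike (OZ) equation and the local structure factor are

$$(H+q^2)\,G(z,z';q)=\delta(z-z'),\qquad S(z;q)=\int dz'\,G(z,z';q).\tag{3}$$

For Ising-symmetric potentials we write $\kappa_b=\kappa$ and $\kappa_q=\sqrt{\kappa^2+q^2}$. The approximations of Ref. [10] are then

$$G_{\rm PR}(q)=\frac1{2\kappa_q}\Big(1+\frac{2\kappa}{\Lambda q^2}\Big),\qquad S_{\rm PR}(q)=\frac1{\kappa_q^2}\Big(1+\frac{\kappa^2\Delta\rho\,\rho'(0)}{\sigma q^2}\Big).\tag{4}$$

### Four Properties of the Decay Rate

We write formulas for the liquid side, $z\ge0$. Those for the gas side follow by reversing the $z$ axis.

Let $f$ be the decaying solution of $(H+q^2)f=0$. It has no zeros, because $H+q^2$ is strictly positive, and we normalise it by $f(0)=1$. The *decay rate* $y(z)$ is defined by

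$$f(z)=\frac{\rho'(z)}{\rho'(0)}\exp\Big(-\int_0^z y(t)\,dt\Big).\tag{5}$$

Subscripts $l$ and $g$ denote limits at the origin from the two sides.

**A) Reconstruction of $G$ and $S$.** Reduction of order gives, for $z\ge z'\ge0$,

$$G(z,z';q)=f(z)f(z')\Big(\frac1{y_l+y_g}+\int_0^{z'}\frac{dt}{f(t)^2}\Big).\tag{6}$$

When $z$ and $z'$ are on opposite sides, the integral is omitted. In particular $G>0$. Define

$$k(t,z)=\frac{f(z)}{f(t)},\qquad I(t)=\int_t^\infty k(t,z)\,dz,\qquad D(z)=\int_0^z I(t)\,k(t,z)\,dt.\tag{7}$$

Integrating (6) over $z'$ yields

$$S(z;q)=S(0;q)f(z)+D(z),\qquad S(0;q)=\frac{I_l+I_g}{y_l+y_g}.\tag{8}$$

At the origin, (6) and (8) are equivalent to the mixing rules of Ref. [11].

**B) Range.** Substitution of (5) into the equation for $f$ gives

$$y'=y^2+2Wy-q^2.\tag{9}$$

Equivalently, $(\rho' f y)'=-q^2\rho' f$, so that

$$y(z)=q^2\int_z^\infty\frac{\rho'(t)}{\rho'(z)}\,k(z,t)\,dt.\tag{10}$$

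Hence $y>0$. If $y$ exceeded $q$ anywhere, the inequality $y'\ge y^2-q^2$ would make it diverge at finite $z$. Therefore

$$0<y\le q.\tag{11}$$

**C) Variational Identity.** For a bounded continuous trial rate $u\ge0$, let

$$E_u(z,t)=\frac{\rho'(t)^2}{\rho'(z)^2}\exp\Big(-2\int_z^t u\Big),\qquad \mathcal N[u](z)=\int_z^\infty E_u(z,t)\,\big(q^2+u(t)^2\big)\,dt.\tag{12}$$

This is the quasilinearization map [12] for Eq. (9). That equation implies $\partial_t(yE_u)=-(q^2+2uy-y^2)E_u$. Integrating,

$$y(z)=\int_z^\infty E_u\,(q^2+2uy-y^2)\,dt,\qquad \mathcal N[u](z)-y(z)=\int_z^\infty E_u\,(u-y)^2\,dt.\tag{13}$$

Thus $\mathcal N[u]\ge y$, with equality for $u=y$.

**D) A Windowed van der Waals Formula.** Define

$$\ell(z)=\frac{q^2}{\rho'(z)^2}\int_0^\infty\rho'(z+t)^2\operatorname{sech}^2(qt)\,dt.\tag{14}$$

*For every double-well potential, and all $z$ and $q$,*

$$\ell\le y\le\tfrac98\,\ell.\tag{15}$$

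To prove this, fix $z$. Since $\rho'$ decreases to zero, there is a probability measure $\nu$ on $(0,\infty)$ with $\rho'(z+t)^2/\rho'(z)^2=\int_t^\infty d\nu(L)$. Putting $\eta(t)=\exp(-\int_z^{z+t}u)$ and exchanging integrals,

$$\ell(z)=\int d\nu(L)\;q\tanh qL,\qquad \mathcal N[u](z)=\int d\nu(L)\int_0^L(\eta'^2+q^2\eta^2)\,dt.\tag{16}$$

Subject to $\eta(0)=1$, the innermost integral is minimised by $\cosh q(L-t)/\cosh qL$, and its minimum is $q\tanh qL$. Taking $u=y$ gives $y\ge\ell$.

For the upper bound, take $\eta=(1-\tfrac3{10}\tanh qt)\operatorname{sech}qt$, which corresponds to a bounded positive $u$. With $\tau=\tanh qt$,

$$\eta'^2+q^2\eta^2=q^2\operatorname{sech}^2(qt)\Big[\big(1-\tfrac3{10}\tau\big)^2+\big(\tfrac3{10}+\tau-\tfrac35\tau^2\big)^2\Big].$$

Its integral over $(0,L)$ is $qT\,p(T)$, where $T=\tanh qL$ and

$$p(T)=\tfrac{109}{100}+\tfrac{73}{300}T^2-\tfrac3{10}T^3+\tfrac9{125}T^4.$$

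The derivative $p'=T(\tfrac{73}{150}-\tfrac9{10}T+\tfrac{36}{125}T^2)$ changes sign once in $(0,1)$, at $T\approx0.6956$. There $p$ takes its maximum, $1.1236\ldots<9/8$. Hence $y\le\mathcal N[u]\le\frac98\ell$.

Adding the two sides of the interface gives a first model-independent result:

$$\sigma_q\le\frac{\rho'(0)^2}{q^2\,G(0,0;q)}\le\frac98\,\sigma_q,\qquad \sigma_q\equiv\int_{-\infty}^\infty\rho'(z)^2\operatorname{sech}^2(qz)\,dz.\tag{17}$$

## III. Universal Approximations

### Main Result

On each side of the interface, set

$$y_0=\tfrac{17}{16}\,\ell,\qquad y_n=\mathcal N[y_{n-1}].\tag{18}$$

Let $f_n$, $G_n$ and $S_n$ be the expressions (5)–(8) with $y_n$ in place of $y$. They involve only integrals over the density profile. For example,

$$\frac1{G_1(0,0;q)}=\int_{-\infty}^\infty dz\,\frac{\rho'(z)^2}{\rho'(0)^2}\,\big(q^2+y_0(z)^2\big)\exp\Big(-2\Big|\int_0^z y_0\Big|\Big).\tag{19}$$

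Define the pure numbers

$$\epsilon_0=\frac1{16},\qquad \epsilon_n=\frac{\epsilon_{n-1}^2}{2(1+\epsilon_{n-1})},\qquad\text{so that}\quad \epsilon_1=\frac1{544},\quad\epsilon_2=\frac1{592960}.\tag{20}$$

*For every double-well potential, every $q>0$, all $z$ and $z'$, and every $n\ge1$,*

$$G\Big(z,z';q\sqrt{1+\epsilon_{n-1}^2}\Big)\le G_n(z,z';q)\le G(z,z';q),\tag{21}$$

$$\frac1{1+\epsilon_n}\le\frac{G_n(0,0;q)}{G(0,0;q)}\le1,\qquad \frac1{1+\epsilon_{n-1}^2}\le\frac{G_n(z,z;q)}{G(z,z;q)}\le1,\tag{22}$$

$$1-2.14\,\epsilon_n\le\frac{S_n(0;q)}{S(0;q)}\le1,\qquad 1-2.68\,\epsilon_n\le\frac{S_n(z;q)}{S(z;q)}\le1.\tag{23}$$

The rest of this section is the proof.

### The Decay Rate

Suppose that $(1+\epsilon)^{-1}\le u/y\le1+\epsilon$ everywhere. Using $y\le q$,

$$(u-y)^2\le\frac{\epsilon^2}{1+\epsilon}\,uy\le\frac{\epsilon^2}{2(1+\epsilon)}\,(q^2+2uy-y^2).$$

Comparison of the two integrals in (13) then shows that $1\le\mathcal N[u]/y\le1+\epsilon^2/[2(1+\epsilon)]$.

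By (15), $17/18\le y_0/y\le17/16$, so $y_0$ meets the hypothesis with $\epsilon=\epsilon_0$. By induction,

$$y\le y_n\le(1+\epsilon_n)\,y\qquad(n\ge1).\tag{24}$$

Since $G(0,0;q)=1/(y_l+y_g)$, this proves the first part of (22). It also gives

$$|y_n-y_{n-1}|\le\epsilon_{n-1}\,y\le\epsilon_{n-1}\,q.\tag{25}$$

For $n\ge2$ this is immediate. For $n=1$, it follows from $y_0-y_1\le y/16$ and $y_1-y_0\le(\frac1{544}+\frac1{18})y<y/16$.

### The Correlation Function

Differentiating (12) gives $y_n'=2(W+y_{n-1})y_n-q^2-y_{n-1}^2$. This can be rearranged as

$$y_n'=y_n^2+2Wy_n-q_n(z)^2,\qquad q_n(z)^2\equiv q^2+(y_n-y_{n-1})^2.\tag{26}$$

This is Eq. (9) with a position-dependent wave-vector. Consequently, $f_n$ is the decaying solution of $(H+q_n^2)f_n=0$ on each side, and $G_n$ is the *exact* Green function of $H+q_n(z)^2$.

By (25), $q^2\le q_n^2\le\bar q^2\equiv(1+\epsilon_{n-1}^2)q^2$. The resolvent identity reads, in operator form,

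$$G(q)-G_n=G(q)\,(q_n^2-q^2)\,G_n,\qquad G_n-G(\bar q)=G_n\,(\bar q^2-q_n^2)\,G(\bar q).$$

Every factor on the right has a non-negative kernel, which proves (21).

The spectral representation is $G(z,z;q)=\int d\mu_z(E)/(E+q^2)$, with $\mu_z$ a positive measure on $E\ge0$. It shows that $q^2G(z,z;q)$ is non-decreasing in $q$. Hence $G(z,z;\bar q)\ge(q/\bar q)^2G(z,z;q)$, and the second part of (22) follows.

### The Local Structure Factor

The upper bounds in (23) follow by integrating (21). For the lower bounds, we must show that the error in $y$ does not accumulate in the exponent of (5). This requires three estimates on the exact solution.

**(i)** *With $B=3^{3/4}/2<1.14$,*

$$\frac{y}{q^2}\le I\le\frac{B\sqrt y}{q^{3/2}},\qquad yI\le B,\qquad\int_0^\infty yf^2\,dz\le\frac{y_l}{2q}.\tag{27}$$

The lower bound on $I$ follows from (10), because $\rho'$ is non-increasing. For the rest, let $F=\sqrt y\,f$. Equations (5) and (9) give

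$$F'=-\frac{q^2+y^2}{2y}\,F\le-qF,$$

in which $W$ has cancelled. Thus $F\le\sqrt{y_l}\,e^{-qz}$, which gives the last inequality. Moreover,

$$f=-\frac{2\sqrt y}{q^2+y^2}\,F'\le-Bq^{-3/2}F',$$

since $B$ is the maximum of $2\sqrt x/(1+x^2)$. Integration gives the upper bound on $I$, and (11) then gives $yI\le B$.

**(ii)** *For all $z\ge0$,*

$$yD\le I.\tag{28}$$

Let $v=D/\rho'\ge0$. From $I'=(W+y)I-1$, $D'=I-(W+y)D$ and (9),

$$\rho'v'=I-yD,\qquad(\rho'^2v')'=\rho'^2\,(q^2v-1/\rho').$$

We need $v'\ge0$, and we know that $v'(0)>0$. Suppose that $(z_0,z_1)$ is a maximal interval on which $v'<0$. Then $v'(z_0)=0$ and $q^2v-1/\rho'\le0$ at $z_0$. The latter quantity decreases strictly on the interval, so $\rho'^2v'$ also decreases and cannot return to zero. Hence $z_1=\infty$ and $v\to-\infty$, which contradicts $v\ge0$.

**(iii)** *With $Y(t,z)=\int_t^z y$,*

$$S(0;q)\,f(z)\,Y(0,z)\le\tfrac8{15}\,S(z;q).\tag{29}$$

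For $x\ge0$ we have $x\le\frac8{15}(1+x^3)$, because the minimum of $(1+x^3)/x$ is $3/2^{2/3}>15/8$. Apply this to $x=q^2S(0;q)f(t)$, multiply by $y(t)k(t,z)/q^2$, and integrate over $0<t<z$. Using $y/q^2\le I$,

$$S(0;q)f(z)Y(0,z)\le\tfrac8{15}\big(D(z)+C\,S(0;q)f(z)\big),\qquad C=q^4S(0;q)^2\int_0^\infty yf^2dt.$$

Equations (8) and (27) give

$$C\le\frac{B^2}2\left(\frac{\sqrt{y_l}\,(\sqrt{y_l}+\sqrt{y_g})}{y_l+y_g}\right)^2\le\frac{B^2}{2}\Big(\frac{1+\sqrt2}2\Big)^2<1,$$

which proves (29).

We now combine the three estimates, writing $\epsilon=\epsilon_n$. By (24), $k_n\ge ke^{-\epsilon Y}\ge k(1-\epsilon Y)$. Exchanging the order of integration and using (i),

$$\int_t^\infty k(t,z)Y(t,z)\,dz=\int_t^\infty y(x)I(x)\,k(t,x)\,dx\le B\,I(t).$$

Hence $I_n\ge(1-B\epsilon)I$. Together with (24), this gives $S_n(0;q)\ge(1-B\epsilon)(1-\epsilon)S(0;q)$, which implies the first part of (23).

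In the same way, (ii) gives

$$\int_0^zI(t)k(t,z)Y(t,z)\,dt=\int_0^zy(x)D(x)\,k(x,z)\,dx\le D(z),$$

so that $D_n\ge(1-B\epsilon)(1-\epsilon)D$. Adding the two terms of (8) and using (iii),

$$\begin{aligned}S_n(z;q)&\ge(1-B\epsilon)(1-\epsilon)\big[S(z;q)-\epsilon\,S(0;q)f(z)Y(0,z)\big]\\&\ge(1-B\epsilon)(1-\epsilon)\big(1-\tfrac8{15}\epsilon\big)\,S(z;q).\end{aligned}$$

Since $B+1+\frac8{15}<2.68$, the proof is complete.

## IV. Extremal and Exactly Described Models

We now ask what can be said in closed form. Throughout this section the potential is Ising symmetric.

### Triple-Parabola Models

Consider a potential made of three parabolas joined with continuous slope, of a kind also used in nucleation theory [16]. It has $V=-\lambda_*^2$ for $|z|<L$ and $V=\kappa_*^2$ outside. The gradient $\rho'$ is proportional to $\cos\lambda_*z$ inside and decays exponentially outside. Matching at $L$ and integrating $\rho'^2$ give

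$$\lambda_*\tan\lambda_*L=\kappa_*\quad(\lambda_*L<\pi/2),\qquad\Lambda=L+1/\kappa_*.\tag{30}$$

The same matching for $f$ gives

$$G_*(q)=\frac{1+KJ}{2\,[K+(q^2-\lambda_*^2)J]},\qquad K=\sqrt{\kappa_*^2+q^2},\qquad J=\frac{\tanh\big(L\sqrt{q^2-\lambda_*^2}\big)}{\sqrt{q^2-\lambda_*^2}},\tag{31}$$

for the correlation function at the origin. For $q\le\lambda_*$, $J$ is continued analytically.

Now take any potential for which $\phi''$ is non-decreasing on $(\rho_0,\rho_l)$, rising from $-\lambda^2$ to $\kappa^2$. All five models of Ref. [10] are of this kind. Let $G_-$ be the function (31) with the same $\Lambda$ and with $\kappa_*=\kappa$. Let $G_+$ be the one with the same $\Lambda$ and with $\lambda_*=\lambda$. *Then, for all $q$,*

$$G_-(q)\le G(0,0;q)\le G_+(q).\tag{32}$$

Triple-parabola potentials belong to the class. The lower bound is therefore the best possible in terms of $(\Lambda,\kappa)$, and the upper bound is the best possible in terms of $(\Lambda,\lambda)$.

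We first check that the two models exist. Since $W'=W^2-V\ge W^2-\kappa^2$ and $W$ does not diverge, $W\le\kappa$. With $W(0)=0$ this gives $\Lambda>1/\kappa$, so (30) has a unique solution with $\kappa_*=\kappa$. Similarly, $W'\le W^2+\lambda^2$ gives $\rho'(z)\ge\rho'(0)\cos\lambda z$ for $\lambda z<\pi/2$, and hence

$$\lambda\Lambda>\pi/2.\tag{33}$$

For $\lambda_*=\lambda$, Eq. (30) becomes $\theta+\cot\theta=\lambda\Lambda$ with $\theta=\lambda L$. By (33), this has a unique root in $(0,\pi/2)$.

The bounds follow from a sign-counting argument, similar in spirit to those used for eigenvalues of single-well potentials [17]. *Suppose that two models have the same $\Lambda$, and that $V-\tilde V$ is successively $\ge0$, $\le0$ and $\ge0$ on three intervals, possibly empty, covering $z>0$. Then $G(0,0;q)\le\tilde G(0,0;q)$.*

Indeed, $\rho'\tilde\rho'(W-\tilde W)$ vanishes at $0$ and $\infty$, and its derivative is $\rho'\tilde\rho'(\tilde V-V)$. So $W-\tilde W$ is first $\le0$ and then $\ge0$.

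Next, let $R=\rho'^{-2}\int_z^\infty\rho'^2$, which obeys $R'=2WR-1$, and put $X=\rho'^2(R-\tilde R)$. Then

$$X'=2\rho'^2(W-\tilde W)\tilde R.$$

We have $X(\infty)=0$, and $X(0)=0$ because the values of $\Lambda$ agree. Therefore $X\le0$.

Finally, let $h=\exp(-\int_0^zy)$. Equation (9) gives $[\rho'^2h\tilde h(y-\tilde y)]'=X'M$, where, by (10),

$$M=\frac{h\,\tilde h\,\tilde y}{\tilde R}=q^2h\,\frac{\int_z^\infty\tilde\rho'^2\,\tilde h}{\int_z^\infty\tilde\rho'^2}.$$

Both $h$ and the tail average of $\tilde h$ decrease, so $M'\le0$. Integrating by parts,

$$\rho'(0)^2\big(y(0)-\tilde y(0)\big)=\int_0^\infty XM'\,dz\ge0.$$

Since $G(0,0;q)=1/[2y(0)]$, this proves the comparison.

For the upper bound in (32), $V-V_+$ is non-negative for $z<L$ and non-decreasing beyond. For the lower bound, $V_--V$ is non-increasing for $z<L$ and non-negative beyond. Both differences have the required signs, and (32) follows.

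### Models for which $G_{\rm PR}$ is Exact

The approximation $G_{\rm PR}$ is known to be exact for the trigonometric and quartic potentials [10]. These belong to a continuous family, and there are no other cases. *One has $G(0,0;q)=G_{\rm PR}(q)$ for all $q$ if and only if*

$$\rho'(z)=\frac{\rho'(0)}{\cosh\kappa z-\beta\sinh\kappa z\,\tanh\beta\kappa z},\qquad0\le\beta\le\frac1{\sqrt2}.\tag{34}$$

The potential is given parametrically by $\Delta\phi(\rho(z))=\rho'(z)^2/2$. The value $\beta=0$ is the trigonometric model, and $\beta=1/2$ is the quartic one. Reflectionless operators of this type are familiar from the reconstruction of kink models [18]. The point here is that they characterise exactness.

To prove the statement, set $\kappa=1$, let $\chi$ be the denominator in (34), and allow $0\le\beta<1$ for now. Then $W=\chi'/\chi$ and

$$W^2+W'=\chi''/\chi=1-2\beta^2\operatorname{sech}^2\beta z.\tag{35}$$

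The function $g=e^{-\kappa_qz}(\kappa_q+\beta\tanh\beta z)$ satisfies $g''=(W^2+W'+q^2)g$. It follows that $\hat f=Wg-g'$ obeys $\hat f'+W\hat f=-q^2g$. Since $H=(-\partial_z+W)(\partial_z+W)$, the function $\hat f$ is a decaying solution of $(H+q^2)\hat f=0$, and $y=q^2g/\hat f$. At the origin this gives

$$G(0,0;q)=\frac{q^2+1-\beta^2}{2q^2\kappa_q}.\tag{36}$$

The Goldstone limit $q^2G\to1/\Lambda$ identifies $1-\beta^2=2/\Lambda$, so (36) equals $G_{\rm PR}$.

Conversely, suppose that $G_{\rm PR}$ is exact. Its spectral density for $E>1$ is $(E-2/\Lambda)/(2\pi E\sqrt{E-1})$, which must be non-negative. Hence $2/\Lambda=1-\beta^2$ for some $\beta\in[0,1)$. The Weyl function $f'(0)=-1/[2G(0,0;q)]$ therefore agrees with that of the profile (34). By the Borg–Marchenko theorem, the Weyl function of a half-line Schrödinger operator determines its potential [19]. So the two profiles coincide up to normalisation.

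It remains to impose the double-well condition, which is $\chi'\ge0$ for $z>0$. By (35), this holds exactly when $2\beta^2\le1$.

For $\beta>0$, expansion at large $z$ gives $1-V\sim8\beta^2\frac{1+\beta}{1-\beta}e^{-2\beta z}$. Thus $\kappa^2-\phi''$ vanishes as $|\rho-\rho_b|^{2\beta}$, in keeping with our assumptions. It also follows that the trigonometric and quartic potentials are the only members with four continuous derivatives at the wells.

### Models for which $S_{\rm PR}$ is Exact

Let $U(z)=(\kappa^2-V)/\rho'$. *If $U$ is non-increasing in $|z|$, then $S(0;q)\ge S_{\rm PR}(q)$ for all $q$. If $U$ is non-decreasing, the inequality is reversed. Among all symmetric double wells, equality for all $q$ holds only for the quartic potential.*

Integration of the OZ equation gives $\int G(0,z;q)(V+q^2)\,dz=1$. Combining this with $\int G(0,z;q)\rho'\,dz=\rho'(0)/q^2$,

$$\kappa_q^2\,\big[S(0;q)-S_{\rm PR}(q)\big]=\int dz\,G(0,z;q)\,\rho'(z)\,\big(U(z)-\bar U\big),\qquad\bar U=\frac{\kappa^2\Delta\rho}\sigma.\tag{37}$$

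Because $\int V\rho'dz=0$, the constant $\bar U$ is the mean of $U$ with weight $\rho'^2/\sigma$. The right side of (37) is thus $\sigma$ times the covariance of $U$ and $G(0,z;q)/\rho'(z)$. The latter decreases with $|z|$, since $y>0$. Chebyshev's integral inequality then gives the two sign statements.

Suppose now that (37) vanishes for all $q$. Expand the even, square-integrable function $\rho'(U-\bar U)$ in the even eigenfunctions of $H$ [20]. The right side of (37) is the Stieltjes transform of its expansion coefficients, so these vanish and $U=\bar U$. The equation $H\rho'=0$ becomes $\rho'''=\kappa^2\rho'-\bar U\rho'^2$. Its only positive, even, decaying solution $\rho'$ is proportional to $\operatorname{sech}^2(\kappa z/2)$, which is the quartic model. For that model $U$ is indeed constant.

## V. Comparison with Earlier Approximations

**A) The Models of Ref. [10].** The errors guaranteed by (22) and (23) at $n=1$ are smaller than every non-zero maximum error tabulated there for the same quantity. Equation (37) also explains the sign of each tabulated error in $S$:

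- For the single-resonance models, $\kappa^2-V$ is proportional to $f$ at the resonant wave-vector [10], so $U$ decreases. This recovers the lower bound found there.
- For the trigonometric model, $U\propto\operatorname{sech}\kappa z$. For the double-cubic model, $U\propto[1-4(\rho_l-\rho)/(3\Delta\rho)]^{-1/2}$. Both decrease with $z>0$, so $S_{\rm PR}$ is too small at every $q$.
- For the tricritical model, $U\propto(1+m^2)/\sqrt{2+m^2}$ with $m=2(\rho-\rho_0)/\Delta\rho$. This increases, so $S_{\rm PR}$ is too large at every $q$.

The tricritical model was treated numerically in Ref. [10], but (32) encloses it in closed form. Here $\lambda=\kappa/2$ and $\kappa\Lambda=\frac{3\sqrt3}2\ln(2+\sqrt3)$. The roots of (30) are $\lambda_*L\approx1.133$ for $G_-$ and $0.874$ for $G_+$. At $q=\kappa$, for example,

$$0.562<\kappa\,G(0,0;\kappa)<0.570,$$

whereas $\kappa G_{\rm PR}\approx0.560$.

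**B) Multicritical Potentials.** The few-percent accuracy of (4) does not persist even among Landau polynomials. Take

$$\phi=-\frac{m^2}2+\frac{m^{2N}}{2N},\qquad m=\rho-\rho_0,\tag{38}$$

so that $N=2$ and $N=3$ are the quartic and tricritical models. Here $\lambda=1$ and $\kappa^2=2N-2$.

By (11), $G(0,0;q)\ge1/(2q)$. At $q^2=2\kappa/\Lambda$ we have $G_{\rm PR}=1/\kappa_q<1/\kappa$. Using (33),

$$\frac{G_{\rm PR}(q)}{G(0,0;q)}<\frac{2q}\kappa<\frac4{\sqrt{\pi\kappa}}\longrightarrow0\qquad(N\to\infty).\tag{39}$$

For the structure factor, $V\ge-1$ and $\int G\,(V+q^2)\,dz=1$ imply $S(0;q)\le1/(q^2-1)$ when $q>1$. At $q^2=\kappa$,

$$\frac{S_{\rm PR}(q)}{S(0;q)}\ge\frac{\Delta\rho\,\rho'(0)}\sigma\;\frac{\kappa-1}{\kappa+1}\longrightarrow\frac4\pi,\tag{40}$$

where the limit follows from $2\Delta\phi\to1-m^2$. Thus $G_{\rm PR}$ fails by an unbounded factor, and $S_{\rm PR}$ by at least $27\%$ in the limit. The bounds (21)–(23) hold unchanged for every $N$.

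**C) General Potentials.** No other formula in the same quantities can repair this. *Two symmetric double wells can share $\Delta\rho$, $\sigma$, $\rho'(0)$, and every derivative of $\phi$ at $\rho_g$, $\rho_0$ and $\rho_l$, while their values of $G(0,0;q)$ differ by an arbitrarily large factor.*

Measure density so that $\rho_0=0$ and $\rho_l=1$, and specify each potential by a smooth decreasing function $w=\sqrt{2\Delta\phi}$ on $[0,1]$, with $w(0)=1$. For small $\delta$, require

$$w\ge\tfrac12\ \text{ on }[0,\delta],\qquad\tilde w\le2\delta\ \text{ on }[\delta^3,1].$$

The first condition forces an area of only about $\delta/2$ under the graph, and the second permits about $2\delta$. We can therefore choose both functions to have integral $\delta$, so that $\sigma=\tilde\sigma$, and to coincide near both endpoints.

Now take $q=1/\delta$. In the first model, $\rho'\le1$ implies that $\rho'\ge1/2$ for $|z|\le\delta$, so $\sigma_q\ge\frac12\delta\tanh1$. In the second, the region $|\rho|<\delta^3$ contributes at most $2\delta^3$ to $\tilde\sigma_q$, and the remainder at most $8\delta^3$. By (17),

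$$\frac{\tilde G(0,0;q)}{G(0,0;q)}\ge\frac{2\tanh1}{45\,\delta^2}\longrightarrow\infty\qquad(\delta\to0).\tag{41}$$

A universally accurate formula must therefore use further information about the profile, as (14) does.

## VI. Conclusions

We have constructed approximations for the correlation function and local structure factor of a free interface, with proved error bounds for all double-well potentials, wave-vectors and positions. They are summarised in Table I. We have also found optimal closed-form bounds on $G(0,0;q)$ for symmetric potentials whose curvature increases from the barrier to the wells, and classified the cases in which the approximations (4) are exact.

| Quantity | Eq. (4), five models of [10] | Eq. (4), potentials (38) as $N\to\infty$ | $n=1$, every double well | $n=2$, every double well |
|---|---|---|---|---|
| $G(0,0;q)$ | up to $2.0\%$ | unbounded factor | $0.19\%$ | $1.7\times10^{-6}$ |
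| $S(0;q)$ | up to $6.7\%$ | at least $27\%$ | $0.40\%$ | $3.7\times10^{-6}$ |
| $G(z,z;q)$, any $z$ | – | – | $0.39\%$ | $3.4\times10^{-6}$ |
| $S(z;q)$, any $z$ | – | – | $0.50\%$ | $4.6\times10^{-6}$ |
| $G(z,z';q)$, equivalent shift in $q$ | – | – | $0.20\%$ | $1.7\times10^{-6}$ |

*Table I. Maximum relative errors over all $q$. The last two columns are upper bounds from (21)–(23).*

We close with three remarks. First, $S$ is positive, so its error bound also applies to any non-negatively weighted integral of $S(z;q)$. This includes the total structure factor of a slab containing the interface.

Second, the results extend to the Sullivan model. Its OZ equations reduce to (3) when $\rho(z)$ is replaced by the local hard-sphere chemical potential and $G$ and $S$ are multiplied by known positive factors; see Eqs. (51)–(58) of Ref. [11]. Such factors do not affect relative errors. Hence (21)–(23) hold whenever the effective potential of that model is a double well in our sense.

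Third, the uniform accuracy has a cost: $G_n$ and $S_n$ are nested integrals, while (4) is algebraic. Equation (41) shows that some additional dependence on the profile is unavoidable, but we do not claim that our formulas are the simplest possible or that their constants are optimal. The results are also mean-field in character, and do not include capillary-wave broadening or long-ranged forces.
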